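# The information in a wave: a short proof by reflection symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciolli, Longo and Ruzzi proved that the vacuum relative entropy of a coherent state equals the entropy of the underlying one-particle vector. For a Klein–Gordon wave and a wedge, they showed that both equal $2\pi\int_{x^1>0}x^1T_{00}$, and deduced the quantum null energy condition (QNEC) for coherent states. We give a short proof of these results, including the case of infinite entropy. The Connes cocycle of the two states is a Weyl operator times a phase. A reflection of the field exchanges the two states, and this symmetry determines the phase. Both entropy formulas then follow by differentiating one explicit real function at zero.

## 1. The theorem

Scalar products are linear in the second variable.

**Entropy of a vector.** Let $H$ be a *standard subspace* of a complex Hilbert space $\mathcal H$: it is closed and real linear, $H\cap iH=0$, and $H+iH$ is dense. Put
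$$H'=\{k:\operatorname{Im}(h,k)=0\text{ for all }h\in H\}.$$
As in [CLR], we assume that $H$ is *factorial*: $H\cap H'=0$, or equivalently $H+H'$ is dense.

The closed operator $\tau(h_1+ih_2)=h_1-ih_2$ on $H+iH$ has polar decomposition $\tau=J\delta^{1/2}$. Write $\delta=e^{-K}$, and let $\nu_k$ be the spectral measure of $K$ in the vector $k$. The *entropy of $k\in\mathcal H$* is
$$
S_k=\int\frac{y}{1-e^{-y}}\,d\nu_k(y)-\operatorname{Re}\Big(k,\,J\frac{K}{2\sinh(K/2)}\,k\Big). \tag{1}
$$
All quotients are extended to $y=0$ by continuity. The integrand is positive and the second term is finite. After the substitution $\lambda=e^{-y}$, (1) is the spectral integral by which [CLR, §2.2] define $-\operatorname{Im}(k,P_H\,i\log\delta\,k)$ for arbitrary $k$. Here $P_H:h+h'\mapsto h$ is the cutting projection on $H+H'$.

**Coherent states.** Let $\xi$ be the vacuum of the Bose Fock space over $\mathcal H$, let $V(k)$ be the Weyl unitaries, and put $M=\{V(h):h\in H\}''$. Let $\varphi$ and $\varphi_k$ be the states of $M$ given by $\xi$ and $\eta=V(k)\xi$.

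For cyclic and separating vectors $\alpha,\beta$, put $\Delta_{\alpha,\beta}=X^*X$, where $X$ is the closure of $a\beta\mapsto a^*\alpha$ ($a\in M$). Write $\Delta_\alpha=\Delta_{\alpha,\alpha}$. Araki's relative entropy [Ar] is
$$
S(\varphi_k\|\varphi)=\int y\,d\mu(y),
$$
where $\mu$ is the spectral measure of $-\log\Delta_{\xi,\eta}$ in $\eta$. The negative part of this integral is finite, because $\int e^{-y}d\mu=\|\xi\|^2=1$.

**Waves.** Fix $d\ge1$ and $m\ge0$. A *wave* is a real solution $\Phi$ of $(\square+m^2)\Phi=0$ on $\mathbb R^{1+d}$ whose Cauchy data $f=\Phi|_{x^0=0}$ and $g=\partial_0\Phi|_{x^0=0}$ lie in $C_c^\infty(\mathbb R^d)$. With $\omega=(m^2-\nabla^2)^{1/2}$, its one-particle vector is
$$
[\Phi]=[f,g]=2^{-1/2}\big(\omega^{1/2}f+i\omega^{-1/2}g\big)\in L^2(\mathbb R^d).
$$
When $m=0$ and $d=1$, this vector exists only if $\int g=0$, which we then require. The same formula defines $[f,g]$ for compactly supported real data with $f$ Lipschitz and $g$ bounded. By Plancherel's theorem,
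$$
\operatorname{Im}\big([f_1,g_1],[f_2,g_2]\big)=\tfrac12\int(f_1g_2-g_1f_2). \tag{2}
$$
([CLR] use the opposite sign. That amounts to passing to the conjugate Hilbert space and changes no entropy.)

The subspace $H(W)$ of the wedge $W=\{x^1>|x^0|\}$ is the closure of the vectors of waves with data supported in $\{x^1>0\}$. Put $v=(1,1,0,\dots,0)$ and $W_\lambda=W+\lambda v$, and define $H(W_\lambda)$ by translation. Let $T_{\mu\nu}$ be the canonical stress tensor of $\Phi$. In particular,
$$
T_{00}=\tfrac12\big((\partial_0\Phi)^2+|\nabla\Phi|^2+m^2\Phi^2\big),\qquad
\langle v,Tv\rangle=T_{00}+2T_{10}+T_{11}=(\partial_0\Phi+\partial_1\Phi)^2 .
$$

**Theorem** (Ciolli–Longo–Ruzzi).

**(A)** *For every factorial standard subspace $H$ and every $k\in\mathcal H$,*
$$S(\varphi_k\|\varphi)=S_k\in[0,\infty].$$

**(B)** *For a wave $\Phi$, with $k=[\Phi]$ and $H=H(W_\lambda)$, both sides of (A) equal*
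$$
S_\Phi(\lambda)=2\pi\int_{x^0=\lambda,\;x^1\ge\lambda}(x^1-\lambda)\,T_{00}\,dx .
$$

**(C)** *This function satisfies*
$$
S_\Phi'(\lambda)=-2\pi\int_{x^0=\lambda,\;x^1\ge\lambda}(T_{00}+T_{10})\,dx,\qquad
S_\Phi''(\lambda)=2\pi\int_{x^0=x^1=\lambda}\langle v,Tv\rangle\,dx\ \ge\ 0 .
$$

**(D)** *For every $k\in L^2(\mathbb R^d)$, the entropy of $k$ with respect to $H(W_\lambda)$ is a convex function of $\lambda$ with values in $[0,\infty]$.*

Parts (A)–(C) contain the main result of [CLR], Theorem 5.1, together with its constituents, Theorems 3.5, 3.6 and 4.5. Part (D) is their Corollary 5.2.

## 2. Earlier proofs and what is new

If $k\in H$, then $V(k)\in M$ and the relative entropy can be computed directly [Lo, LLR]. The difficulty is that in general $k\notin H+H'$. For instance, a wave whose value $f$ is nonzero on the edge of the wedge cannot be cut there into two vectors of finite norm. The proofs I know overcome this in one of three ways.

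1. **Spectral approximation.** Ciolli, Longo and Ruzzi [CLR] study $P_H$ as a closed unbounded operator and truncate the spectrum of $\delta$. They remove the truncation using tensor additivity and lower semicontinuity of relative entropy. Bostelmann, Cadamuro and Del Vecchio [BCD] extend the result to general quasifree states, using the same argument for the factorial part. A recent account of the one-particle theory is [CLL].

2. **Analytic continuation.** Casini, Grillo and Pontello [CGP] treat the wedge. They write the relative modular flow in terms of Weyl operators and an unknown phase, and determine the phase by a computation based on the KMS condition. The same general prescription for the phase is stated in [Ho, §3].

3. **Squeezing.** Chialastri, Minz and Sanders [CMS, Theorem 4.4] bound the relative entropy using a smaller and a larger wedge. They then choose cutoff functions that make the bounds meet. This gives the integral in (B) for sufficiently regular data, but does not give (A).

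Relative Tomita operators of general coherent states are also studied in [DS]. For the QNEC beyond coherent states, see [CF, HL, Fa].

**What is new** is the proof. From [CGP] I take the idea of cutting $k-\delta^{is}k$ instead of $k$, which identifies the cocycle up to a phase. The step that is new, to my knowledge, is to determine that phase from the unitary $V(k)\Gamma(-1)$, which exchanges $\xi$ and $\eta$. This takes a few lines and gives the entire characteristic function of $\mu$, for every $k$.

As a result, the proof of (A)–(C) never approximates the state or the region, and uses no analytic continuation. It uses no property of relative entropy beyond the definition, and no closedness or core theorem for $P_H$. No result of the papers in items 1–3 is assumed.

## 3. Standard facts used

The following facts are also background in [CLR].

**(F) Second quantisation** [BR, §5.2; EO]. The map $k\mapsto V(k)$ is strongly continuous, the Weyl unitaries act irreducibly, and
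$$
V(h)V(k)=e^{-i\operatorname{Im}(h,k)}V(h+k),\qquad (\xi,V(h)\xi)=e^{-\|h\|^2/2}.
$$
For a unitary $U$ on $\mathcal H$, its second quantisation $\Gamma(U)$ fixes $\xi$ and satisfies $\Gamma(U)V(k)\Gamma(U)^*=V(Uk)$. The vector $\xi$ is cyclic and separating for $M$, and $\Delta_\xi^{is}=\Gamma(\delta^{is})$.

It follows that $V(h')\in M'$ for $h'\in H'$, and that $M$ is a factor. Indeed, a central element commutes with $V(k)$ for all $k$ in the dense set $H+H'$.

**(Co) The Connes cocycle** [Co; AM, Appendix C]. For any two cyclic and separating vectors $\xi,\eta$ of a von Neumann algebra $M$, the unitaries $u_s=\Delta_{\eta,\xi}^{is}\Delta_\xi^{-is}$ belong to $M$ and satisfy
$$
u_s^*=\Delta_{\xi,\eta}^{is}\Delta_\eta^{-is},\qquad
\operatorname{Ad}u_s=\operatorname{Ad}\big(\Delta_\eta^{is}\Delta_\xi^{-is}\big)\ \text{ on }M .
$$

**(BW) The Bisognano–Wichmann theorem** [BW; see also BGL]. The wave vectors are dense in $L^2(\mathbb R^d)$, and translations and boosts of waves extend to unitaries. The subspace $H(W)$ is standard and factorial, and
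$$
\delta^{is}[\Phi]=[\Phi\circ L_{2\pi s}],\qquad
L_t x=(x^0\cosh t+x^1\sinh t,\ x^0\sinh t+x^1\cosh t,\ x_\perp).
$$

Only in (D) do we also use that relative entropy does not increase under restriction to a subalgebra [Uh].

## 4. The reflection argument

An elementary lemma will take care of infinite entropies.

**Lemma.** *Let $\rho$ be a positive measure on $\mathbb R$ with $\int(1+|y|)^{-1}d\rho<\infty$. Then*
$$I(s)=\int\frac{\sin sy}{y}\,d\rho(y)$$
*is continuous. Moreover, $I(s)=O(s)$ as $s\to0$ if and only if $\rho(\mathbb R)<\infty$, and in that case $I'(0)=\rho(\mathbb R)$.*

*Proof.* The integrand is bounded in modulus by $\min(|s|,1/|y|)$. Dominated convergence gives continuity, and gives $I'(0)=\rho(\mathbb R)$ when $\rho$ is finite. Conversely, suppose $I(s)\le Cs$ for small $s>0$. For small $t>0$, Fubini's theorem gives
$$
\int\frac{2(1-\cos ty)}{t^2y^2}\,d\rho(y)=\frac2{t^2}\int_0^tI(s)\,ds\le C .
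$$
The integrand on the left is nonnegative and tends to $1$ as $t\to0$. By Fatou's lemma, $\rho(\mathbb R)\le C$. ∎

**Proposition.** *Let $k\in\mathcal H$. Suppose that for every real $s$,*
$$
k-\delta^{is}k=h_s+h_s',\qquad h_s\in H,\quad h_s'\in H', \tag{3}
$$
*and that $\theta(s)=\operatorname{Im}(k,h_s)$ is continuous. Then*
$$
\int e^{isy}\,d\mu(y)=\exp\big(-\tfrac12\|h_s\|^2+i\theta(s)\big). \tag{4}
$$
*Consequently, $S(\varphi_k\|\varphi)<\infty$ if and only if $\theta(s)=O(s)$ as $s\to0$, and in that case*
$$S(\varphi_k\|\varphi)=\theta'(0).$$

Section 5 shows that the hypotheses hold for every $k$.

*Proof.* **Step 1: the reflection.** Put $R=V(k)\Gamma(-1)$. By (F), $R\xi=\eta$ and $R\eta=\xi$. Also $RV(h)R^*$ is a scalar multiple of $V(-h)$, so $RMR^*=M$. Hence $\eta$ is cyclic and separating, and the definition of the modular operators gives
$$
R\Delta_\xi R^*=\Delta_\eta,\qquad R\Delta_{\eta,\xi}R^*=\Delta_{\xi,\eta}.
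$$
By (Co), it follows that $Ru_sR^*=u_s^*$.

Let $\chi(s)$ denote the left side of (4). Since $u_s^*\eta=\Delta_{\xi,\eta}^{is}\eta$, we have
$$
(\eta,u_s\eta)=\chi(s),\qquad (\xi,u_s\xi)=(\eta,Ru_sR^*\eta)=\overline{\chi(s)}. \tag{5}
$$

**Step 2: the cocycle up to a phase.** By Step 1 and (F),
$$
\Delta_\eta^{is}\Delta_\xi^{-is}=V(k)\,\Gamma(\delta^{is})\,V(-k)\,\Gamma(\delta^{-is})=V(k)V(-\delta^{is}k).
$$
By (3), this is a scalar multiple of $V(h_s)V(h_s')$. Since $V(h_s')\in M'$, (Co) shows that the unitaries $u_s,V(h_s)\in M$ implement the same automorphism of the factor $M$. Thus $u_s=c_sV(h_s)$ with $|c_s|=1$.

**Step 3: the phase.** The Weyl relations give $V(k)^*V(h_s)V(k)=e^{2i\theta(s)}V(h_s)$. The two equations (5) therefore read
$$
\chi(s)=c_s\,e^{2i\theta(s)}e^{-\|h_s\|^2/2},\qquad \overline{\chi(s)}=c_s\,e^{-\|h_s\|^2/2}.
$$
So $e^{-i\theta(s)}\chi(s)$ is real, and its modulus is $e^{-\|h_s\|^2/2}\ne0$. It is continuous, and it equals $1$ at $s=0$, because $h_0\in H\cap H'=0$. Hence it is positive for all $s$. This proves (4).

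**Step 4: the mean.** Suppose $S=S(\varphi_k\|\varphi)$ is finite. Then $\int|y|\,d\mu<\infty$, so $\chi'(0)=iS$. By (4), $\theta=\operatorname{Im}\log\chi$ near $0$, so $\theta'(0)=S$.

Conversely, suppose $\theta(s)=O(s)$. By (4),
$$\Big|\int\sin(sy)\,d\mu(y)\Big|\le|\theta(s)|=O(s).$$
The half-line $y\le0$ contributes $O(s)$, since $|y|$ is integrable there. The Lemma, applied to $d\rho=y\,1_{y>0}\,d\mu$, gives $S<\infty$. ∎

It remains to compute $\theta$. The spectral theorem will give (A), and Cauchy data will give (B).

## 5. Proof of (A)

For $w\in\operatorname{Dom}\delta$ we have
$$
(1-\delta)w=(w+\tau w)-(\tau w+\delta w),\qquad w+\tau w\in H,\quad \tau w+\delta w\in H'. \tag{6}
$$
The first membership follows from the definition of $\tau$. For the second, let $h\in H$. Then $(h,\delta w)=(\tau w,\tau h)=(\tau w,h)$, so $(h,\tau w+\delta w)$ is real. (Identity (6) is the algebraic part of the formula for $P_H$ in [CLR].)

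Given any $k\in\mathcal H$, put
$$
w_s=F_s(K)k,\qquad F_s(y)=\frac{1-e^{-isy}}{1-e^{-y}} .
$$
For fixed $s$, both $F_s(y)$ and $e^{-y}F_s(y)$ are bounded. Hence $w_s\in\operatorname{Dom}\delta$ and $(1-\delta)w_s=k-\delta^{is}k$. By (6), the decomposition (3) holds with $h_s=w_s+J\delta^{1/2}w_s$. Therefore
$$
\theta(s)=\int\frac{\sin sy}{1-e^{-y}}\,d\nu_k(y)+\operatorname{Im}\Big(k,\,J\frac{1-e^{-isK}}{2\sinh(K/2)}\,k\Big). \tag{7}
$$

The second term of (7) is differentiable in $s$ for every $k$, because $0<y/(2\sinh(y/2))\le1$. Since $J$ is antilinear, its derivative at $0$ is
$$-\operatorname{Re}\Big(k,\,J\frac{K}{2\sinh(K/2)}\,k\Big).$$

The first term of (7) is the function $I(s)$ of the Lemma for
$$d\rho=\frac{y}{1-e^{-y}}\,d\nu_k .$$
The Lemma applies because this density is positive and at most $1+|y|$.

Thus $\theta$ is continuous. Comparing with (1), we see that $\theta(s)=O(s)$ exactly when $S_k<\infty$, and that then $\theta'(0)=S_k$. By the Proposition, $S(\varphi_k\|\varphi)=S_k$, whether finite or infinite. Nonnegativity follows from $\int e^{-y}d\mu=1$ and $y\ge1-e^{-y}$. ∎

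## 6. Proof of (B) and (C)

**(B).** Replacing $\Phi$ by $\Phi(\,\cdot+\lambda v)$, we may take $\lambda=0$. Let $(f_s,g_s)$ be the Cauchy data of $\Phi\circ L_{2\pi s}$. They are jointly smooth in $s$ and the space variables. By finite propagation speed, their supports stay in a compact set when $s$ is bounded. By (BW),
$$k-\delta^{is}k=[f-f_s,\;g-g_s].$$

*Boosts fix the edge of the wedge pointwise, so $f-f_s$ vanishes on $\{x^1=0\}$.* Let $1_\pm$ be the indicator function of $\{\pm x^1>0\}$. Then $1_\pm(f-f_s)$ is Lipschitz and $1_\pm(g-g_s)$ is bounded, so we may define
$$
h_s=[1_+(f-f_s),\,1_+(g-g_s)],\qquad h_s'=[1_-(f-f_s),\,1_-(g-g_s)].
$$

When $m=0$ and $d=1$, we must also check that $\int1_\pm(g-g_s)=0$. In that case $\Phi=A(x^1+x^0)+B(x^1-x^0)$ with $A,B\in C_c^\infty(\mathbb R)$, and $\int1_\pm g_s=\pm(B(0)-A(0))$ is independent of $s$.

Translate each cut pair slightly into its own half-space and mollify it. These operations commute with $\omega$ and tend strongly to the identity on $L^2$. Hence $h_s\in H(W)$ and, by (2), $h_s'\in H(W)'$. So (3) holds, and (2) gives
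$$
\theta(s)=\tfrac12\int_{x^1>0}(g\,f_s-f\,g_s)\,dx ,
$$
which is a smooth function of $s$.

The derivative of $\Phi\circ L_{2\pi s}$ at $s=0$ is $2\pi(x^1\partial_0+x^0\partial_1)\Phi$. Using the Klein–Gordon equation, we get
$$
\partial_sf_s\big|_{s=0}=2\pi x^1g,\qquad
\partial_sg_s\big|_{s=0}=2\pi\big(\nabla\!\cdot(x^1\nabla f)-m^2x^1f\big).
$$
Insert these and integrate by parts. There is no boundary term, since $x^1$ vanishes on the boundary. By the Proposition,
$$
S(\varphi_k\|\varphi)=\theta'(0)=\pi\int_{x^1>0}x^1\big(g^2+|\nabla f|^2+m^2f^2\big)\,dx=S_\Phi(0).\qquad∎
$$

**(C).** This is the classical computation of [CLR]. Write
$$
S_\Phi(\lambda)=2\pi\int_{r>0}r\,T_{00}(\lambda,\lambda+r,x_\perp)\,dr\,dx_\perp .
$$
Differentiating in $\lambda$ applies $\partial_0+\partial_1$ to the stress tensor. The conservation law $\partial_0T_{0\nu}=\sum_{j\ge1}\partial_jT_{j\nu}$ gives
$$
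(\partial_0+\partial_1)T_{0\nu}=\partial_1(T_{0\nu}+T_{1\nu})+\sum_{j\ge2}\partial_jT_{j\nu}, \tag{8}
$$
and the last sum integrates to zero over $x_\perp$. Taking $\nu=0$ and integrating by parts in $r$,
$$S_\Phi'(\lambda)=-2\pi\int_{r>0}(T_{00}+T_{10})\,dr\,dx_\perp .$$
Differentiate again, use $T_{10}=T_{01}$, and add (8) for $\nu=0$ and $\nu=1$:
$$
S_\Phi''(\lambda)=-2\pi\int_{r>0}\partial_r\langle v,Tv\rangle\,dr\,dx_\perp
=2\pi\int_{x^0=x^1=\lambda}(\partial_0\Phi+\partial_1\Phi)^2\,dx_\perp\ \ge0.\qquad∎
$$

This completes the proof of the main theorem of [CLR].

## 7. Proof of (D)

As in [CLR], this corollary follows by density. Let $q_\lambda(k)$ be the entropy of $k$ with respect to $H(W_\lambda)$. It suffices to prove convexity on $[a,\infty)$ whenever $q_a(k)<\infty$, because the convexity inequality is trivial when the value at the left endpoint is infinite. By translation, take $a=0$.

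By (1), $q_0(k)$ is finite exactly when
$$
N(k)^2=2\|k\|^2+\int_{y>0}y\,d\nu_k(y)
$$
is finite, and $q_0(k)\le N(k)^2$. By (1) and (A), each $q_\lambda$ is a nonnegative real quadratic form on the subspace where it is finite, so $q_\lambda^{1/2}$ is a seminorm there. By monotonicity of relative entropy, $q_\lambda\le q_0$ for $\lambda\ge0$.

We claim that the wave vectors are $N$-dense in $\{N<\infty\}$. By the spectral theorem, $\operatorname{Dom}K$ is $N$-dense there, and $N$ is bounded by a multiple of the graph norm of $K$. The wave vectors lie in $\operatorname{Dom}K$, because $s\mapsto[f_s,g_s]$ is differentiable. So it suffices to show that they are dense in the graph norm.

Suppose $z\in\operatorname{Dom}K$ is orthogonal to all wave vectors for the real scalar product $\operatorname{Re}(\cdot,\cdot)+\operatorname{Re}(K\cdot,K\cdot)$. For a wave $\Phi$, put $p(s)=\operatorname{Re}(z,\delta^{is}[\Phi])$. Since $\delta^{is}[\Phi]$ is again a wave vector,
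$$p''(s)=-\operatorname{Re}(Kz,K\delta^{is}[\Phi])=p(s).$$
A bounded solution of $p''=p$ on $\mathbb R$ is zero. As the wave vectors are dense in $L^2$, we get $z=0$, which proves the claim.

Choose waves $\Phi_n$ with $N(k-[\Phi_n])\to0$. For all $\lambda\ge0$,
$$
\big|q_\lambda(k)^{1/2}-S_{\Phi_n}(\lambda)^{1/2}\big|\le q_\lambda(k-[\Phi_n])^{1/2}\le N(k-[\Phi_n])\to0 .
$$
By (C), $\lambda\mapsto q_\lambda(k)$ is a pointwise limit of convex functions on $[0,\infty)$, and is therefore convex. ∎

## References

- **[AM]** H. Araki, T. Masuda, *Positive cones and $L_p$-spaces for von Neumann algebras*, Publ. RIMS 18 (1982).
- **[Ar]** H. Araki, *Relative entropy of states of von Neumann algebras*, Publ. RIMS 11 (1976).
- **[BCD]** H. Bostelmann, D. Cadamuro, S. Del Vecchio, *Relative entropy of coherent states on general CCR algebras*, arXiv:2012.14401.
- **[BGL]** R. Brunetti, D. Guido, R. Longo, *Modular localization and Wigner particles*, Rev. Math. Phys. 14 (2002).
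- **[BR]** O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.
- **[BW]** J. Bisognano, E. Wichmann, *On the duality condition for a Hermitian scalar field*, J. Math. Phys. 16 (1975).
- **[CF]** F. Ceyhan, T. Faulkner, *Recovering the QNEC from the ANEC*, Commun. Math. Phys. 377 (2020).
- **[CGP]** H. Casini, S. Grillo, D. Pontello, *Relative entropy for coherent states from Araki formula*, arXiv:1903.00109.
- **[CLL]** R. Correa da Silva, G. Lechner, R. Longo, *Standard Subspaces and Modular Theory – General Theory and Applications to QFT*, arXiv:2611.08668.
- **[CLR]** F. Ciolli, R. Longo, G. Ruzzi, *The information in a wave*, arXiv:1906.01707.
- **[CMS]** A. Chialastri, C. Minz, K. Sanders, *Bounds on relative modular Hamiltonians in general QFT*, arXiv:2605.27198.
- **[Co]** A. Connes, *Une classification des facteurs de type III*, Ann. Sci. École Norm. Sup. 6 (1973).
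- **[DS]** D. L. Danielson, G. Satishchandran, *Horizons and soft quantum information*, arXiv:2512.20754.
- **[EO]** J.-P. Eckmann, K. Osterwalder, *An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields*, J. Funct. Anal. 13 (1973).
- **[Fa]** T. Faulkner, *Proof of the QNEC, without assumptions and under a weight*, arXiv:2611.11920.
- **[HL]** S. Hollands, R. Longo, *A new proof of the QNEC*, arXiv:2503.04651.
- **[Ho]** S. Hollands, *Relative entropy for coherent states in chiral CFT*, arXiv:1903.07508.
- **[LLR]** N. Lashkari, H. Liu, S. Rajagopal, *Modular flow of excited states*, arXiv:1811.05052.
- **[Lo]** R. Longo, *Entropy of coherent excitations*, arXiv:1901.02366.
- **[Uh]** A. Uhlmann, *Relative entropy and the Wigner–Yanase–Dyson–Lieb concavity in an interpolation theory*, Commun. Math. Phys. 54 (1977).
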